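\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Morphisms Between $\SL(\C)$ Character Varieties of Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ and $S'$ be closed, connected, orientable surfaces of genus at least two, with $\SL(\C)$ character varieties $X(S)$ and $X(S')$. Let $f:X(S)\to X(S')$ be a nonconstant morphism of affine varieties. If the image of $f$ contains a quasi-Fuchsian character, or more generally the character of a faithful representation without parabolic elements, then $f$ is induced by a finite covering $S'\to S$, up to a change of signs. No relation between the two genera is assumed.
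\end{abstract}

{\small Key words: Character varieties, mapping class groups, twist flows, coverings}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g\geq 2$ with fundamental group $\pi$. The \textit{character variety} $X(S)$ is the affine quotient $\mathrm{Hom}(\pi,\SL(\C))/\!\!/\SL(\C)$. Its points are the characters $\chi=\tr\rho$ of representations $\rho$, and each $x\in\pi$ defines a regular function $t_x(\chi)=\chi(x)$. The traces of simple closed curves generate the coordinate ring. The variety $X(S)$ is irreducible of dimension $6g-6$ \cite{RBC}, and it is smooth at the irreducible characters \cite{G1}.

Let $S'$ be a second such surface, of genus $g'\geq 2$ and with fundamental group $\pi'$. We call a character $\chi$ \textit{nondegenerate} if $\chi(x)\neq 2$ for all $x\neq 1$. These are the characters of the faithful representations without parabolic elements. They include the quasi-Fuchsian characters, and their complement is a countable union of hypersurfaces. We call a morphism $X(S)\to X(S')$ \textit{nondegenerate} if its image contains at least one nondegenerate character. Restriction along a finite unbranched covering $S'\to S$ is an example.

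We prove that, up to signs, there are no other nonconstant examples.

\begin{theorem}\label{main}
Let $S$ and $S'$ be closed, connected, orientable surfaces of genus at least two. If $f:X(S)\to X(S')$ is a nonconstant nondegenerate morphism, then there exist a finite unbranched covering $p:S'\to S$ and a homomorphism $\epsilon:\pi'\to\{\pm1\}$ such that
\[
f(\chi)(x)=\epsilon(x)\,\chi(p_*x)\qquad\text{for all }\chi\in X(S),\ x\in\pi'.
\]
\end{theorem}

The hypothesis on the image cannot be dropped. A surjection from $\pi'$ to the free group $F_2$ embeds $X(F_2)=\C^3$ in $X(S')$, so any three regular functions on $X(S)$ define a morphism to $X(S')$.

The theorem has the following consequences.

\begin{coroll}\label{cor}
(i) A nonconstant nondegenerate morphism $X(S)\to X(S')$ exists if and only if $g-1$ divides $g'-1$.

(ii) Every dominant morphism $X(S)\to X(S')$, and every nonconstant nondegenerate morphism with $g'\leq g$, is an isomorphism induced by a homeomorphism and a change of signs.

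(iii) Every nonconstant map between the Teichm\"uller spaces of $S$ and $S'$ which is polynomial in trace coordinates is the pullback of hyperbolic metrics along a covering $S'\to S$.
\end{coroll}

Parts (i) and (ii) follow by comparing Euler characteristics and dimensions. Part (iii) follows because Teichm\"uller space is Zariski dense in $X(S)$.

The earlier rigidity results for character varieties concern automorphisms. The closest one is due to March\'e and Simon, who answered a question of Souto by showing that every automorphism of $X(S)$ is a mapping class composed with a change of signs \cite{MS}. Their proof lets the automorphism group act on a space of valuations and ends with Ivanov's theorem on the complex of curves. For the one-holed torus and the four-holed sphere see \`El'-Huti \cite{E} and Cantat--Loray \cite{CL}, and for relative automorphisms in the case of punctured surfaces see Kim \cite{K}. Xu used the description of the automorphisms of $X(S)$ in work on profinite rigidity \cite{X}. Morphisms which are known beforehand to come from maps of spaces were studied in \cite{BHJL} and \cite{DL}. Theorem \ref{main} makes no assumption of invertibility or dominance, and its proof does not use the theorem of \cite{MS}.

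There are parallel results for other objects attached to a surface. Ivanov \cite{Iv}, Irmak \cite{Ir} and Shackleton \cite{Sh} showed that automorphisms, superinjective maps and locally injective maps of complexes of curves come from homeomorphisms, provided that the target is no more complex than the source. Aramayona and Souto classified homomorphisms between mapping class groups when $g\geq6$ and $g'\leq 2g-1$ \cite{AS}. Benirschke and Serv\'an showed that holomorphic isometric embeddings of Teichm\"uller spaces of dimension at least two are covering constructions \cite{BS}. Corollary \ref{cor}(iii) is an algebraic counterpart of their theorem.

Our argument uses twist flows \cite{G2,JM} and the splittings of Culler and Shalen \cite{CS}. Valuations, trees and twist flows also appear in \cite{MS}. We obtain a map from curves on $S$ to multicurves on $S'$ which preserves both disjointness and intersection. As in \cite{Iv}, \cite{Ir} and \cite{AL}, we then study this map on a finite configuration of curves.

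\section{Twisting characters}

In this section $\Sigma$ stands for either $S$ or $S'$. We begin with notation.

We fix hyperbolic metrics. A \textit{curve} is a simple closed geodesic, and a \textit{multicurve} is a possibly empty set of disjoint curves. A \textit{line} is a lift of a curve to the universal cover. All curves are given orientations, and $x_L$ denotes the positive generator of the stabilizer of the line $L$. We write $P_d$ for the monic polynomial with $P_d(\lambda+\lambda^{-1})=\lambda^d+\lambda^{-d}$.

Suppose that $\chi=\tr\rho$ is nondegenerate. Since $t_{x^2}=t_x^2-2$, we have $\chi(x)\neq0,\pm2$ for $x\neq1$. In particular the induced representation $\bar\rho$ in $\PSL(\C)$ is faithful. If $x$ and $y$ do not commute, then $\chi([x,y])\neq2$, so $\rho(x)$ and $\rho(y)$ have no common eigenvector. This applies to $x_L$ and $x_{L'}$ for distinct lines $L,L'$.

For a traceless matrix $H$ with $H^2=I$ and $s\in\C^*$, put
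\[
s^H=\tfrac12 s(I+H)+\tfrac12s^{-1}(I-H),\qquad D(s)=\diag(s,s^{-1}).
\]
Let $Q$ be a multicurve on $\Sigma$. Let $\chi=\tr\rho$ be any character with $\chi(\mu)\neq\pm2$ for all $\mu\in Q$, and choose an eigenvalue $\lambda_\mu$ of each $\rho(\mu)$. For a line $L$ above $\mu$ put
\[
H_L=\frac{\rho(x_L)-\rho(x_L)^{-1}}{\lambda_\mu-\lambda_\mu^{-1}}.
\]
Let $o$ be a base point in the universal cover. Let $L_1,\dots,L_m$ be the lines above $Q$ which separate $o$ from $xo$, in this order, and let $\mu(j)$ be the curve below $L_j$. Put $H_j=\pm H_{L_j}$, with the sign of the crossing. For $s\in(\C^*)^Q$ the \textit{twist} of $\rho$ along $Q$ is the representation
\[
\rho_s(x)=s_{\mu(1)}^{H_1}\cdots s_{\mu(m)}^{H_m}\,\rho(x),
\]
see \cite{G2,JM}. Its character $\chi_s$ depends only on $\chi$, $s$ and the $\lambda_\mu$. Twisting is an algebraic action of $(\C^*)^Q$ on the variety of pairs $(\chi,(\lambda_\mu))$. Replacing $\lambda_\mu$ by $\lambda_\mu^{-1}$ has the same effect as replacing $s_\mu$ by $s_\mu^{-1}$.

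Suppose that the closed geodesic of $x$ crosses $Q$, and take $o$ on the axis of $x$. We extend the notation $L_j,H_j$ to all $j\in\Z$, so that $L_{j+m}=xL_j$. Choose $C_j\in\SL(\C)$ with $H_j=C_j\diag(1,-1)C_j^{-1}$ and $C_{j+m}=\rho(x)C_j$. The matrices $N_j=C_j^{-1}C_{j+1}$ are the \textit{transition matrices} of the sequence $(H_j)$, and
\begin{equation}\label{tw}
\chi_s(x)=\tr\bigl(D(s_{\mu(1)})N_1\cdots D(s_{\mu(m)})N_m\bigr).
\end{equation}
We index rows and columns by $+$ and $-$. For $N\in\SL(\C)$ we put $\kappa(N)=N^{++}N^{--}=1+N^{+-}N^{-+}$. Then
\begin{equation}\label{kappa}
\kappa(N_j)=\tfrac12+\tfrac14\tr(H_jH_{j+1}).
\end{equation}

\begin{lemma}\label{basic}
Let $\chi$ be nondegenerate and let $Q$ be a multicurve.

(i) No entry of a transition matrix is zero. If $s_\mu=\exp(w_\mu\tau)$ with nonzero real numbers $w_\mu$, then $\chi_s(x)$ is constant in $\tau$ if and only if $x$ does not cross $Q$.

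(ii) A character which agrees with $\chi$ on all loops in $\Sigma\setminus Q$ is equal to $\chi_s$ for some $s$.

(iii) If $\chi_s=\chi$, then $s_\mu=\pm1$ for all $\mu\in Q$.
\end{lemma}

\begin{proof}
(i) A zero entry of $N_j$ would give a common eigenvector of $\rho(x_{L_j})$ and $\rho(x_{L_{j+1}})$. If $x$ crosses $Q$, then the coefficient of $\exp(\tau\sum_j|w_{\mu(j)}|)$ in (\ref{tw}) is a product of one entry from each $N_j$, so it is not zero. The converse is clear.

(ii) The lines above $Q$ cut the universal cover into regions, and $\rho$ is irreducible on the stabilizer of each region. Let $\rho_1$ have the given character. For each region $Y$ there is a unique $c_Y\in\PSL(\C)$ with $\rho_1=c_Y\rho c_Y^{-1}$ on the stabilizer of $Y$. We may assume that $c_Y=1$ for the region containing $o$. If we pass from $Y$ to $Y'$ by crossing $L$ positively, then $c_Y^{-1}c_{Y'}$ commutes with the matrix $\rho(x_L)$, so it has the form $\pm s_L^{H_L}$. By equivariance $\pm s_L$ depends only on the curve below $L$. Hence $\rho_1=\pm\rho_s$ for some $s$. The sign is a homomorphism which is trivial on the loops in $\Sigma\setminus Q$, so it is removed by changing the signs of some $s_\mu$.

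(iii) The representations $\rho_s$ and $\rho$ are conjugate, and they agree on the stabilizer of the region containing $o$. So they are equal. Apply the previous paragraph to $\rho_1=\rho_s$. All $c_Y$ are trivial, which gives $s_\mu^{H_L}=\pm I$.
\end{proof}

From now on $f:X(S)\to X(S')$ is a nonconstant nondegenerate morphism, and $X=X(S)$. Let $K\subset\C$ be a countable algebraically closed field over which $f$ is defined. We fix a point $\xi\in X$ which lies in no proper subvariety defined over $K$. Evaluation at $\xi$ identifies $K(X)$ with a subfield $K(\xi)$ of $\C$. Thus a polynomial identity over $K$ which holds at $\xi$ holds on $X$. Both $\xi$ and $f(\xi)$ are nondegenerate.

For a curve $\gamma$ on $S$, the \textit{$\gamma$-orbit} is the family $s\mapsto\xi_s$ of twists along $\gamma$. Restriction to this orbit embeds $K(X)$ in $\C(s)$.

\begin{lemma}\label{sym}
Let $\gamma$ be a nonseparating curve on $S$, and let $\lambda+\lambda^{-1}=\xi(\gamma)$.

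(i) If $\delta$ meets $\gamma$ once, then the restriction of $t_\gamma^2-4$ to the $\delta$-orbit is not a square in $\C(s)$. In particular $\lambda\notin K(\xi)$.

(ii) Suppose that the restriction of $\varphi\in K(X)$ to the $\gamma$-orbit is a Laurent polynomial which is bounded as $s\to\infty$. Then this restriction is constant.
\end{lemma}

\begin{proof}
(i) By (\ref{tw}) and Lemma \ref{basic}(i), on the $\delta$-orbit we have $t_\gamma=as+bs^{-1}$ with $ab\neq0,1$. So $t_\gamma^2-4$ has four simple zeros.

(ii) The coefficients of $\varphi(\xi_s)$ lie in the quadratic extension $K(\xi)(\lambda)$ of $K(\xi)$. Its Galois involution inverts $\lambda$, so it takes $\varphi(\xi_s)$ to $\varphi(\xi_{1/s})$. Hence the coefficients of $s^j$ and $s^{-j}$ vanish together.
\end{proof}

\begin{lemma}\label{span}
The tangent vectors at $\xi$ to the orbits of the nonseparating curves span $T_\xi X$.
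\end{lemma}

\begin{proof}
Goldman proved that the irreducible characters carry a symplectic form for which the Hamiltonian vector field of $t_\gamma$ is tangent to the twists along $\gamma$ \cite{G1,G2}. So it is enough to show that the function field of $X$ is algebraic over the traces of nonseparating curves.

Let $c$ be a separating curve. On each side of $c$ choose a pair of pants bounded by $c$ whose other two boundary components are nonseparating. Their union is a four-holed sphere. It contains nonseparating curves $y,z$ such that any two of $c,y,z$ meet twice. Fricke's relation for the four-holed sphere is a monic quadratic equation for $t_c$ whose coefficients are polynomials in $t_y$, $t_z$ and the four boundary traces. The traces of simple closed curves generate the coordinate ring, so the lemma follows.
\end{proof}

\section{Nondegenerate morphisms on $X(S)$}

In this section we attach a multicurve $\gamma'$ on $S'$ to each nonseparating curve $\gamma$ on $S$. We write $\lambda$ for the chosen eigenvalue of $\gamma$.

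\begin{lemma}\label{flow}
Let $\gamma$ be a nonseparating curve on $S$. There exist a multicurve $\gamma'$ on $S'$ and nonzero rational numbers $w_\mu$, $\mu\in\gamma'$, such that
\begin{equation}\label{int}
f(\xi_{\exp\tau})=f(\xi)_{(\exp w_\mu\tau)_{\mu\in\gamma'}}\qquad\text{for all }\tau\in\C.
\end{equation}
Moreover $(\lambda_\mu-\lambda_\mu^{-1})/(\lambda-\lambda^{-1})\in K(\xi)$ for all $\mu\in\gamma'$.
\end{lemma}

\begin{proof}
We apply the construction of \cite{CS} to the morphism $s\mapsto f(\xi_s)$. It is the character of a representation $\pi'\to\SL(F)$, where $F$ is a finite extension of $\C(s)$. A valuation of $F$ above $s=\infty$ gives an action of $\pi'$ on a tree without inversions. Take an equivariant map from the universal cover of $S'$ to this tree which is transverse to the midpoints of the edges. The preimage of the midpoints projects to a closed one-manifold in $S'$. After discarding inessential and parallel components we get a multicurve $Q$ such that every loop $y$ in $S'\setminus Q$ fixes a vertex. So $t_y(f(\xi_s))$ is bounded as $s\to\infty$. By Lemma \ref{sym}(ii) it is constant.

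By Lemma \ref{basic}(ii), every $f(\xi_s)$ lies in the orbit of $f(\xi)$ under $(\C^*)^Q$. By Lemma \ref{basic}(iii), this orbit is the quotient of $(\C^*)^Q$ by a finite subgroup. A morphism from $\C^*$ to an algebraic torus which takes $1$ to the identity is a homomorphism. This gives (\ref{int}) with rational numbers $w_\mu$, $\mu\in Q$. We let $\gamma'$ be the set of $\mu$ with $w_\mu\neq0$.

By the definition of twisting, the derivative of $\chi_s(x)$ with respect to $s_\mu$ at $s=1$ is an integral combination of values of $\chi$, divided by $\lambda_\mu-\lambda_\mu^{-1}$. Evaluate (\ref{int}) on the elements of $\pi'$ and differentiate at $\tau=0$. We find that the numbers
\[
w_\mu\,\frac{\lambda-\lambda^{-1}}{\lambda_\mu-\lambda_\mu^{-1}}
\]
solve a linear system with coefficients in $K(\xi)$. The solution is unique because the stabilizer of $f(\xi)$ is finite. So these numbers lie in $K(\xi)$.
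\end{proof}

The next lemma is a version of the classical solution of the polynomial Pell equation.

\begin{lemma}\label{cheb}
For each $\mu\in\gamma'$ there exist an integer $d_\mu\geq1$ and a sign $\epsilon_\mu$ such that $t_\mu\circ f=\epsilon_\mu P_{d_\mu}(t_\gamma)$.
\end{lemma}

\begin{proof}
Write $u\mapsto\bar u$ for the Galois involution of $K(\xi)(\lambda)$ over $K(\xi)$. By Lemma \ref{flow}, $\lambda_\mu$ lies in this field and $\bar\lambda_\mu=\lambda_\mu^{-1}$.

Let $\delta$ be a curve meeting $\gamma$ once. By Lemma \ref{sym}(i), restriction to the $\delta$-orbit extends to an embedding of $K(\xi)(\lambda)$ in a quadratic extension of $\C(s)$, compatible with the involutions. Here $\lambda+\lambda^{-1}=as+bs^{-1}$ and $\lambda_\mu+\lambda_\mu^{-1}$ are Laurent polynomials. So $\lambda$ and $\lambda_\mu$ have zeros and poles only above $s=0$ and $s=\infty$. The extension is unramified above $\infty$, and $\lambda$ has order $\pm1$ at a place above $\infty$. Choose $d\in\Z$ such that $v=\lambda_\mu\lambda^{-d}$ has order zero at this place.

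The element $v+v^{-1}=v+\bar v$ lies in $K(\xi)$. It is a Laurent polynomial on the $\delta$-orbit, and it is bounded at $\infty$. By Lemma \ref{sym}(ii), applied to $\delta$, it is constant. Hence $v$ is constant, so $v=\bar v=v^{-1}$. Thus $\lambda_\mu=\pm\lambda^d$. We have $d\neq0$ because $f(\xi)$ is nondegenerate, and we put $d_\mu=|d|$.
\end{proof}

From now on we choose $\lambda_\mu=\epsilon_\mu\lambda^{d_\mu}$, changing the sign of $w_\mu$ if necessary. With this choice \emph{equation (\ref{int}) holds for every pair $(\chi,\lambda)$ in which $\lambda$ is not a root of unity}. Indeed, let $r$ be a common denominator of the $w_\mu$. On a given element of $\pi'$, both sides are Laurent polynomials in $\exp(\tau/r)$. Their coefficients are functions of $(\chi,\lambda)$ which are defined over $K$ and regular away from finitely many roots of unity $\lambda$. The variety of pairs is irreducible by Lemma \ref{sym}(i), and the coefficients agree at its generic point $(\xi,\lambda)$.

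\begin{lemma}\label{super}
Let $\gamma$ and $\delta$ be distinct nonseparating curves on $S$. Then $\gamma'$ and $\delta'$ are nonempty and have no common component. A component of $\gamma'$ crosses $\delta'$ if and only if $\gamma$ crosses $\delta$.
\end{lemma}

\begin{proof}
Let $\mu\in\gamma'$. By (\ref{int}) and Lemma \ref{basic}(i), $\mu$ crosses $\delta'$ if and only if $t_\mu\circ f$ is nonconstant on the $\delta$-orbit. By Lemma \ref{cheb} this means that $t_\gamma$ is nonconstant on the $\delta$-orbit, that is, $\gamma$ crosses $\delta$.

A common component would give an identity $P_d(t_\gamma)=\pm P_{d'}(t_\delta)$ with $d,d'\geq1$. Twisting along a curve which crosses exactly one of $\gamma,\delta$ shows that there is no such identity.

Since $f$ is nonconstant, Lemma \ref{span} gives a nonseparating curve whose multicurve is nonempty. By the first paragraph this property passes to every nonseparating curve which crosses it. Any two nonseparating curves are both crossed by a third one, so all the multicurves are nonempty.
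\end{proof}

\begin{lemma}\label{integer}
The numbers $w_\mu$ are integers.
\end{lemma}

\begin{proof}
Choose distinct nonseparating curves $\gamma_1=\gamma,\gamma_2,\gamma_3$ which bound a pair of pants. Every loop crosses their union an even number of times. So twisting along all three with parameter $-1$ fixes $\xi$. By Lemma \ref{super}, $\gamma_1'\cup\gamma_2'\cup\gamma_3'$ is a multicurve in which no component is repeated. By (\ref{int}), the twist along this multicurve with parameters $\exp(\pi i w_\mu)$ fixes $f(\xi)$. Lemma \ref{basic}(iii) shows that these parameters are $\pm1$.
\end{proof}

\section{The configuration $\mathcal C$}

We view $S$ as the double cover of the sphere branched over $2g+2$ points on a circle. The preimages of the $2g+2$ arcs of this circle give a set $\mathcal C=\{c_i\}$ of nonseparating curves, indexed modulo $2g+2$. The curve $c_i$ meets each of $c_{i-1}$ and $c_{i+1}$ once, and it is disjoint from the other curves of $\mathcal C$. The complement of their union $\Gamma$ consists of four disks, so the preimage $\widetilde\Gamma$ of $\Gamma$ in the universal cover is connected.

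Let $\Gamma'\subset S'$ be the union of the multicurves $c_i'$, with preimage $\widetilde\Gamma'$. A line above $c_i$ or $c_i'$ has \textit{type} $i$. By Lemma \ref{super}, a line of $\widetilde\Gamma'$ of type $i$ crosses only lines of types $i\pm1$.

\begin{lemma}\label{alt}
Let $\nu\in c_i'$ and $e=d_\nu$. Then $\nu$ meets $c'_{i-1}\cup c'_{i+1}$ in exactly $2e$ points, which lie alternately on $c'_{i-1}$ and $c'_{i+1}$. Each component $\mu$ met by $\nu$ has $|w_\mu|=1$.
\end{lemma}

\begin{proof}
We twist a character $\chi$ along $c_{i-1}$ and $c_{i+1}$, with eigenvalues $\lambda_1,\lambda_2$ which are not roots of unity, and with parameters $s_1,s_2$. Let $(G_j)$ be the sequence of traceless matrices met along the axis of $c_i$, where odd indices belong to $c_{i-1}$. Its transition matrices $M_j$ have period two. The twisted trace of $c_i$ is
\[
\theta=\tr\bigl(D(s_1)M_1D(s_2)M_2\bigr).
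\]
Suppose that $\nu$ meets $c'_{i-1}\cup c'_{i+1}$ in $m$ points. Put $l(j)=1$ if the $j$-th point is on $c'_{i-1}$ and $l(j)=2$ otherwise. Let $k_j=|w_{\mu(j)}|$, which is a positive integer by Lemma \ref{integer}. Let $(H_j)$ be the sequence met along the axis of $\nu$ for a representation with character $f(\chi)$, with $H_j$ replaced by $-H_j$ whenever $w_{\mu(j)}<0$. Let $N_j$ be its transition matrices. By (\ref{tw}), (\ref{int}) and Lemma \ref{cheb},
\begin{equation}\label{key}
\tr\prod_{j=1}^m D\bigl(s_{l(j)}^{k_j}\bigr)N_j=\pm P_e(\theta).
\end{equation}
At $\chi=\xi$ no entry of $M_j$ or $N_j$ vanishes. Comparing degrees in $s_1$ and $s_2$ gives
\begin{equation}\label{deg}
\sum_{l(j)=1}k_j=\sum_{l(j)=2}k_j=e.
\end{equation}

Now let $\chi$ be arbitrary again, and put $\kappa_j=\kappa(N_j)$. In (\ref{key}) we multiply the coefficients of $s_1^es_2^e$ and $s_1^{-e}s_2^{-e}$, and then the coefficients of $s_1^es_2^{-e}$ and $s_1^{-e}s_2^e$. This gives
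\begin{align}
\prod_j\kappa_j&=\bigl(\kappa(M_1)\kappa(M_2)\bigr)^e,\label{c1}\\
\prod_{l(j)=l(j+1)}\kappa_j\prod_{l(j)\neq l(j+1)}(\kappa_j-1)&=\bigl((\kappa(M_1)-1)(\kappa(M_2)-1)\bigr)^e.\label{c2}
\end{align}

We restrict these identities to an affine line in $X$. The disjoint curves $c_{i-2}$ and $c_{i+2}$ define a map from $S$ to a wedge of two circles. The induced homomorphism $\pi\to F_2$ kills $c_i$. It takes $c_{i-1}$ and $c_{i+1}$, joined to the base point along $c_i$, to a basis. So we may send $c_i$ to the identity and prescribe the images of $c_{i-1}$ and $c_{i+1}$ freely. Keeping $\lambda_1,\lambda_2$ fixed, we do this so that
\[
G_1=\diag(1,-1),\qquad G_2=MG_1M^{-1},\qquad M=\begin{pmatrix}z&z-1\\1&1\end{pmatrix},\quad z\in\C.
\]
Then $\kappa(M_1)=\kappa(M_2)=z$. Since $f$ is a morphism and the $\lambda_\mu$ are fixed, (\ref{kappa}) shows that each $\kappa_j$ is a polynomial in $z$.

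By (\ref{c1}), $\kappa_j=a_jz^{n_j}$ with $a_j\neq0$ and $\sum n_j=2e$. The right side of (\ref{c2}) is $(z-1)^{2e}$. So $n_j=0$ when $l(j)=l(j+1)$. When $l(j)\neq l(j+1)$ we have $n_j\leq1$, because $a_jz^{n_j}-1$ has $n_j$ distinct roots. Hence there are at least $2e$ indices $j$ with $l(j)\neq l(j+1)$. On the other hand (\ref{deg}) gives $m\leq\sum k_j=2e$. So $m=2e$, all $k_j$ are $1$, and $l(j)$ alternates.
\end{proof}

We fix representations $\rho$ and $\rho'$ with characters $\xi$ and $f(\xi)$. The \textit{eigenpair} of a line $L$ of $\widetilde\Gamma$ is the unordered pair of fixed points of $\rho(x_L)$ in $\C P^1$. We define eigenpairs of lines of $\widetilde\Gamma'$ in the same way, using $\rho'$. In each of the two graphs, distinct lines have disjoint eigenpairs.

Let $L'$ be a line of $\widetilde\Gamma'$. An element $\psi\in\PSL(\C)$ is a \textit{chart} for $L'$ if there is a line $L$ of $\widetilde\Gamma$ of the same type such that

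(a) $\psi$ takes the eigenpair of $L$ to the eigenpair of $L'$, and

(b) $\psi$ takes the eigenpairs of the lines crossing $L$ onto the eigenpairs of the lines crossing $L'$, preserving types.

\noindent If $\psi$ is a chart for $L'$, then $\bar\rho'(x)\psi\bar\rho(y)$ is a chart for $xL'$, for all $x\in\pi'$ and $y\in\pi$.

\begin{lemma}\label{chart}
Every line of $\widetilde\Gamma'$ has a chart.
\end{lemma}

\begin{proof}
We use the notation of the previous proof, at $\chi=\xi$, with $l(j)=1$ for odd $j$. Put
\[
z_j^+=\frac{N_{j-1}^{+-}N_j^{-+}}{N_{j-1}^{++}N_j^{++}},\qquad
z_j^-=\frac{N_{j-1}^{-+}N_j^{+-}}{N_{j-1}^{--}N_j^{--}},\qquad
q_j=1-\frac1{\kappa_j}.
\]
These numbers are nonzero, they depend only on $(H_j)$, and $z_j^+z_j^-=q_{j-1}q_j$. The sequence $(H_j)$ is determined up to conjugation by $\kappa_0$ and the numbers $z_j^\pm$. Indeed, $\kappa_0$ determines the pair $(H_0,H_1)$ up to conjugation. Given $N_{j-1}$, the numbers $z_j^\pm$ determine the directions of the columns of $N_j$, and hence $H_{j+1}$. In the same way, given $N_j$, they determine the directions of the rows of $N_{j-1}$, and hence $H_{j-1}$.

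The coefficient of $s_2^e$ in (\ref{key}) gives
\[
\prod_{j\ \mathrm{odd}}\bigl(N_{j-1}D(s_1)N_j\bigr)^{++}=\pm\Bigl(\bigl(M_0D(s_1)M_1\bigr)^{++}\Bigr)^e.
\]
After multiplication by $s_1$, each factor is a polynomial of degree one in $s_1^2$. By unique factorization all the factors are proportional. So, for odd $j$, the number $z_j^+$ is equal to the corresponding number for $(G_j)$. The coefficients of $s_2^{-e}$, $s_1^e$ and $s_1^{-e}$ give the same conclusion for all the other $z_j^\pm$.

It follows that $z_j^\pm$ and $q_j$ have period two. Hence there is $B\in\SL(\C)$ with $H_{j+2}=BH_jB^{-1}$ for all $j$. Only $\pm I$ commute with both $H_1$ and $H_2$, so $\rho'(\nu)=\pm B^e$. The twist of $\rho'(\nu)$ is then $\pm(s_1^{H_1}s_2^{H_2}B)^e$. With $\theta'=\tr(s_1^{H_1}s_2^{H_2}B)$, equation (\ref{key}) becomes $P_e(\theta')=\pm P_e(\theta)$.

Write $\theta=y+y^{-1}$. By Lemma \ref{sym}(i), $y\notin\C(s_1,s_2)$. For some root of unity $\zeta$ we have
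\[
\theta'=\zeta y+\zeta^{-1}y^{-1}=\zeta^{-1}\theta+(\zeta-\zeta^{-1})y.
\]
So $\zeta=\pm1$ and $\theta'=\pm\theta$. Multiplying opposite coefficients, as in (\ref{c1}) and (\ref{c2}), we get
\[
\kappa_0\kappa_1=\kappa(M_0)\kappa(M_1),\qquad(\kappa_0-1)(\kappa_1-1)=(\kappa(M_0)-1)(\kappa(M_1)-1).
\]
Thus $\kappa_0=\kappa(M_0)$ or $\kappa_0=\kappa(M_1)$.

In the first case $(H_j)$ is conjugate to $(G_j)$. For the second case consider the reversed sequence $(-G_{-j})$. We may take its $j$-th transition matrix to be the transpose of $M_{-j-1}$. So it has the same numbers $z_j^\pm$ as $(G_j)$, while $\kappa(M_0)$ and $\kappa(M_1)$ are exchanged. Hence $(H_j)$ is conjugate to $(-G_{-j})$.

In both cases the conjugating element $\psi$ satisfies (b). It conjugates $\rho(c_i)^{\pm1}$ to $\pm B$, since these matrices shift the two sequences by two. So it also satisfies (a).
\end{proof}

Next we compare the charts of two lines which cross. Let $L_1,L_2$ be crossing lines of $\widetilde\Gamma$, and put $a=x_{L_1}$, $b=x_{L_2}$. Following J{\o}rgensen \cite{J}, we consider the matrix $Z=\rho(ab)-\rho(ba)$. It satisfies
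\[
Z^2=\bigl(\xi([a,b])-2\bigr)I,
\]
and conjugation by $Z$ inverts $\rho(a)$ and $\rho(b)$. We call its class $J\in\PSL(\C)$ the \textit{half-turn} of the crossing.

The subgroup $\langle a,b\rangle$ is the fundamental group of a one-holed torus, and it is a retract of $\pi$. So $t_a,t_b,t_{ab}$ are algebraically independent, and $\xi(ab)\neq\xi(ab^{-1})$. This says that the traceless parts of $\rho(a)$ and $\rho(b)$ are not orthogonal for the trace form. An element of $\PSL(\C)$ preserving each of the two eigenpairs must therefore fix both traceless parts or negate both. Hence it is $1$ or $J$.

\begin{lemma}\label{agree}
Let $\psi_1,\psi_2$ be charts for two crossing lines of $\widetilde\Gamma'$. Then $\psi_2^{-1}\psi_1$ lies in $\bar\rho(\pi)$, or in $\bar\rho(\pi)J$ for the half-turn $J$ of some crossing. If $g\geq3$, it lies in $\bar\rho(\pi)$.
\end{lemma}

\begin{proof}
Let the two lines be $L_1'$ and $L_2'$, of types $i$ and $i+1$. Each chart takes the eigenpairs of a crossing of types $i,i+1$ in $\widetilde\Gamma$ to the eigenpairs of $L_1',L_2'$. The group $\pi$ acts transitively on such crossings, because $c_i$ and $c_{i+1}$ meet once. After multiplying $\psi_2$ on the right by an element of $\bar\rho(\pi)$, we may assume that both charts use the same crossing $L_1,L_2$. Then $\psi_2^{-1}\psi_1$ is $1$ or $J$.

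Suppose that $g\geq3$ and $\psi_1=\psi_2J$. Let $u$ generate the stabilizer of a line of type $i-1$ which crosses $L_1$ at a vertex adjacent to $L_1\cap L_2$. Let $v$ generate the stabilizer of a line of type $i+2$ which crosses $L_2$ at an adjacent vertex. By (b) and Lemma \ref{cheb}, there are $u',v'\in\pi'$ and nonzero integers $d,e$ with
\[
\rho'(u')=\pm\psi_1\rho(u)^d\psi_1^{-1},\qquad\rho'(v')=\pm\psi_2\rho(v)^e\psi_2^{-1}.
\]
Taking the trace of the product gives
\begin{equation}\label{pole}
(t_{[a,b]}-2)\cdot(t_{u'v'}\circ f)=\pm\tr\bigl(Z\rho(u)^dZ\rho(v)^e\bigr)
\end{equation}
at $\xi$. Both sides are regular functions defined over $K$. So (\ref{pole}) holds for every representation of $\pi$.

The elements $u,a,b,v$ form a basis for the fundamental group of a regular neighborhood of $c_{i-1}\cup c_i\cup c_{i+1}\cup c_{i+2}$. This neighborhood has genus two and one boundary component, and its complement has positive genus. Every element of $\SL(\C)$ is a commutator, so any choice of images of $u,a,b,v$ extends to $\pi$. Send $a,b$ to upper triangular matrices which do not commute, and send $u,v$ to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Then $t_{[a,b]}=2$ and $Z=\left(\begin{smallmatrix}0&c\\0&0\end{smallmatrix}\right)$ with $c\neq0$. The left side of (\ref{pole}) is zero and the right side is $\pm c^2de$. This is a contradiction.
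\end{proof}

If $g\geq3$ we put $\Delta=\bar\rho(\pi)$. If $g=2$ we let $\Delta$ be the group generated by $\bar\rho(\pi)$ and all the half-turns.

\begin{lemma}\label{group}
The subgroup $\bar\rho(\pi)$ has index at most two in $\Delta$. The group $\Delta$ permutes the eigenpairs of the lines of $\widetilde\Gamma$, preserving types and crossings.
\end{lemma}

\begin{proof}
Only the case $g=2$ needs a proof. The hyperelliptic involution reverses each $c_i$ and fixes the vertices of $\Gamma$. It preserves every unoriented simple closed curve up to isotopy \cite[Section 3.4]{FM}, so it acts trivially on $X$. Its lift fixing a crossing $L_1\cap L_2$ induces an automorphism $\sigma$ of $\pi$ which inverts $a$ and $b$. The representation $\rho\circ\sigma$ is conjugate to $\rho$, and the conjugating element must be the half-turn $J$. So $J$ normalizes $\bar\rho(\pi)$, and it acts on eigenpairs as the lift acts on lines. Two lifts differ by an element of $\pi$, so two half-turns differ by an element of $\bar\rho(\pi)$.
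\end{proof}

\begin{lemma}\label{into}
After conjugating $\rho'$, we have $\bar\rho'(\pi')\subset\Delta$.
\end{lemma}

\begin{proof}
Let $R$ be a connected component of $\widetilde\Gamma'$, and let $\Lambda\subset\pi'$ be its stabilizer. By Lemmas \ref{alt}, \ref{chart} and \ref{agree}, all charts of all lines of $R$ lie in one coset $\psi\Delta$. We conjugate $\rho'$ so that this coset is $\Delta$. The group $\bar\rho'(\Lambda)$ permutes these charts by left multiplication, so $\bar\rho'(\Lambda)\subset\Delta$.

By (a) and Lemma \ref{group}, the eigenpair of each line of $R$ is the eigenpair of a line of $\widetilde\Gamma$. By (b), if a line of $\widetilde\Gamma$ occurs in this way, then so does every line crossing it. Since $\widetilde\Gamma$ is connected, all its lines occur.

The group $\Lambda$ has finitely many orbits on the lines of $R$, and the stabilizer of each line is infinite cyclic. So $\bar\rho'(\Lambda)$ has finitely many orbits on the eigenpairs of $\widetilde\Gamma$, with infinite stabilizers. The stabilizers in $\Delta$ are virtually cyclic. It follows that $\bar\rho'(\Lambda)$ has finite index in $\Delta$. Since $\bar\rho$ and $\bar\rho'$ are faithful, $\Lambda$ contains a closed surface group, and so it is not free.

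Let $Y$ be a regular neighborhood of the image of $R$ in $S'$, together with its complementary disks. Then $\Lambda$ is the fundamental group of $Y$. As $\Lambda$ is not free, $Y$ has no boundary. Hence $Y=S'$ and $\Lambda=\pi'$.
\end{proof}

\begin{lemma}\label{two}
If $g=2$, then $\bar\rho'(\pi')\subset\bar\rho(\pi)$.
\end{lemma}

\begin{proof}
Otherwise $\bar\rho'(x)=\bar\rho(y)J$ for some $x\in\pi'$ and $y\in\pi$, where $J$ is the half-turn of a crossing with generators $a,b$. Since $\det Z=2-\xi([a,b])$, taking squares of traces gives
\[
(2-t_{[a,b]})\,(t_x\circ f)^2=(t_{yab}-t_{yba})^2
\]
at $\xi$, and hence on $X$. The function $t_x\circ f$ is not zero, because $f(\xi)$ is nondegenerate. So $2-t_{[a,b]}$ is the square of a rational function, and this function is regular at the smooth points of $X$.

A retraction $\pi\to\langle a,b\rangle$ gives a morphism $\C^3\to X$ whose image contains irreducible characters, which are smooth points. Pulling back, we find that
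\[
2-t_{[a,b]}=4+t_at_bt_{ab}-t_a^2-t_b^2-t_{ab}^2
\]
is a square in $\C(t_a,t_b,t_{ab})$. This is impossible, as it is a polynomial of degree three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{into} and \ref{two} we may assume that $\bar\rho'(\pi')\subset\bar\rho(\pi)$. Both representations are faithful. So there are an injective homomorphism $h:\pi'\to\pi$ and a homomorphism $\epsilon:\pi'\to\{\pm1\}$ with $\rho'(x)=\epsilon(x)\rho(h(x))$ for all $x\in\pi'$. The identities $t_x\circ f=\epsilon(x)\,t_{h(x)}$ hold at $\xi$, so they hold on $X$.

Subgroups of infinite index in $\pi$ are free, so $h(\pi')$ is the fundamental group of a finite cover of $S$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, $h$ is induced by a homeomorphism from $S'$ to this cover. Composing with the projection to $S$ gives the covering $p$.
\end{proof}

\end{document}
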